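\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\vin}{v_\text{in}}
\newcommand{\vout}{v_\text{out}}

\begin{document}

\title{Nested multi-bounce resonances of every order in the interaction of walking droplets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Simulations by Zhang, Christov and Rahman suggest that two walking droplets, modeled by a discrete map, collide much as kinks do: they can bounce several times, in windows of incoming velocity that appear to form a fractal. We prove this at the parameter values of those simulations. For every $n\ge2$ there are infinitely many $n$-bounce windows, and they accumulate geometrically, with an explicit ratio, at edges of windows of order $n-1$. The incoming velocities that lead to bound states contain a Cantor set of Hausdorff dimension greater than $1/4$. The velocity in--velocity out diagram has lower Minkowski--Bouligand dimension greater than $5/4$, which corrects the numerical estimate $0.95$. The proof can be checked with a calculator.
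\end{abstract}

\section{Introduction}

A droplet walking on a vibrating bath \cite{Couder} is driven and damped, whereas a kink of a nonlinear field theory conserves its energy. Even so, their collisions can look alike. A kink and an antikink may separate after one encounter, separate after several, or stay bound, and the outcome depends intricately on the incoming velocity \cite{Campbell,Anninos}. Goodman and Haberman \cite{GH05,GH07,Goodman} explained this with asymptotic reductions to iterated maps, in which $(n+1)$-bounce windows cluster at the edges of $n$-bounce windows.

Pairs of walkers have been studied while orbiting \cite{Oza17}, promenading \cite{Arbelaiz,Valani} and scattering \cite{Tadrist}, and scattering from chaotic repellers has been measured for one confined droplet \cite{Choueiri}. Rahman \cite{Rahman} introduced a kick model of walkers on an annulus and proved Li--Yorke chaos for the velocity of a single walker. The work closest to ours is that of Zhang, Christov and Rahman \cite{ZCR}, who simulated head-on collisions in a two-walker version of that model. They found multi-bounce trajectories and bound states, and they estimated the box dimension of the $\vin$--$\vout$ diagram as $d\approx0.95$. To our knowledge, it has not been shown that the windows continue to all orders or that the diagram is a fractal.

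Here we prove both statements, find the law by which the windows accumulate, and show that $d$ exceeds $5/4$. A collision can leave the droplets at rest just outside each other's range. Nearby pairs either walk away or creep back, and the time spent creeping serves as a symbol. Coding by the duration of a near escape goes back to the Sitnikov problem (see Moser \cite{Moser}), and the nesting at window edges is the picture of \cite{GH05,GH07}. The dimension bound uses the standard mass distribution argument \cite{Falconer}. What is new is the construction for this map, which has no small parameter to expand in.

Section~\ref{sec:model} reduces the model to a planar map. Section~\ref{sec:windows} states the theorem and builds the windows, and Sec.~\ref{sec:conclusion} discusses what remains open. The estimates are in the Appendix.

\section{The discrete dynamical model}
\label{sec:model}

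Let $X_i$ and $V_i$, $i=1,2$, be the positions and velocities of the walkers. With $\Delta=X_i-X_j$, $j\neq i$, one impact acts in \cite{ZCR} by
\begin{equation}
V_i\mapsto\tilde V_i=C\Big[V_i+K\sin(\omega V_i)e^{-\nu V_i^2}+K\eta(\Delta)\sgn(\Delta)e^{-\nu\Delta^2}\Big],\qquad X_i\mapsto X_i+\tilde V_i .
\label{eq:model}
\end{equation}
Here $\eta(\xi)=\exp(1-1/(1-\xi^2))$ for $|\xi|<1$, and $\eta=0$ otherwise. The parameters are
\[
\omega=\frac{31}{2},\qquad \nu=\frac{\omega^2}{8.4\pi^2},\qquad K=-\frac{\pi e^{\nu\pi^2}}{\sin\pi\omega},\qquad C=\frac1{5K}<10^{-13}.
\]
The walkers start with $X_1=-X_2$ and $V_1=-V_2=\vin\in(0,0.2)$, and they keep this symmetry. The launch point is given in \cite{ZCR} as $X_2(0)=1$, but it is also described as the edge of the support of $\eta$, which is $X_2(0)=1/2$. We treat both.

Set $x=\omega X_2$, $u=\omega V_2$ and $\mu=1/(8.4\pi^2)$. For $x>0$, Eq.~\eqref{eq:model} becomes
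\begin{equation}
T(x,u)=\big(H(x)+g(u),\;G(x)+g(u)\big),\qquad H(x)=x+G(x),
\end{equation}
where
\[
g(u)=3.1\,e^{-\mu u^2}\sin u+Cu,\qquad
G(x)=3.1\exp\Big(-4\mu x^2-\frac{x^2}{7.75^2-x^2}\Big)\quad(x<7.75),
\]
and $G(x)=0$ for $x\ge7.75$. We write $c=-G'$ and $\lambda=g'(0)=3.1+C$.

\begin{lemma}\label{lem:basic}
(i) The function $g$ is odd, $|g'|\le\lambda$, and $|g|\le3.012$ on $[-7,7]$. It is concave on $[0,2.95]$ and convex on $[3.1,4.7]$. Its first positive zero $u_*$ lies in $(3.14,3.15)$, and $g(u)\ge\min(u,0.3)$ on $[0,3.012]$.

(ii) We have $0\le c\le0.745$ everywhere and $c\ge0.67$ on $[2.49,3.68]$, and $c$ is nonincreasing on $[3,\infty)$.
\end{lemma}

The proof is in Appendix~\ref{app:basic}. Since $H$ is increasing and $H(0)=3.1$, the region $x>0$, $|u|\le7$ is invariant. Thus the walkers never cross, and $T$ is smooth along their orbits. If $x\ge7.75$ and $0<u<u_*$, all later velocities lie in $(0,3.012]$ and are bounded away from zero, so $x\to\infty$. If $x\ge7.75$ and $u=u_*$, the walkers stop forever.

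A \emph{bounce} is a change of the sign of $u$ from negative to positive, zeros being ignored. The pair \emph{escapes} if $x\to\infty$. In that case $\vout$ is the value of $V_2$ at the first impact after the last bounce at which $X_2\ge1$, the ``effective infinity'' of \cite{ZCR}. An \emph{$n$-bounce window} is a maximal open interval of $\vin$ on which the pair escapes after exactly $n$ bounces. The \emph{diagram} is the graph of $\vout$ over the escaping velocities.

Merely leaving the support of $\eta$ does not count as escape. The pairs constructed below move slightly beyond the support and then return.

\section{Nested multi-bounce windows}
\label{sec:windows}

Let $\bk=(k_1,\dots,k_n)$ be a word of nonnegative integers, possibly empty, and let $\bk k$ be the word obtained by appending $k$.

\begin{theorem}\label{thm}
Let $X_2(0)=1$ or $X_2(0)=1/2$. For every word $\bk$ of length $n\ge0$ there are a closed interval $I_\bk$ of incoming velocities and an interior point $v_\bk$ of $I_\bk$ with the following properties.
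\begin{enumerate}
\item[(a)] The pair launched with $\vin=v_\bk$ stops after exactly $n+1$ bounces, and $v_\bk$ is an edge of an $(n+1)$-bounce window.
\item[(b)] The intervals $I_{\bk k}$, $k\ge0$, are disjoint and lie in $I_\bk$, on the side of $v_\bk$ opposite to that window. For some $A_\bk>1$,
\[
A_\bk^{-1}\lambda^{-k}\le|v-v_\bk|\le A_\bk\lambda^{-k}\qquad\text{for all }k\ge0,\ v\in I_{\bk k}.
\]
In particular, there are infinitely many windows of each order $n\ge2$.
\item[(c)] Every neighborhood of $v_\bk$ contains an interval of the window in (a) on which $\vout$ is continuous and takes all values in $[2.1/\omega,2.2/\omega]$. If $X_2(0)=1$, the window contains infinitely many velocities with $\vout=\vin$.
\item[(d)] For every infinite sequence $(k_1,k_2,\dots)$, the intervals $I_{(k_1,\dots,k_n)}$ shrink to one velocity. The corresponding pair bounces infinitely often, and after its first bounce $X_2-X_1<1.15$. These velocities contain a Cantor set of Hausdorff dimension greater than $1/4$.
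\item[(e)] The diagram has Hausdorff dimension $1$. The least number $N(\varepsilon)$ of squares of side $\varepsilon$ that cover it satisfies
\[
\liminf_{\varepsilon\to0}\frac{\ln N(\varepsilon)}{\ln(1/\varepsilon)}>\frac54 .
\]
\end{enumerate}
All the intervals lie in $[0.137,0.139]$ if $X_2(0)=1$, and in $[0.012,0.016]$ if $X_2(0)=1/2$.
\end{theorem}

The proof follows curves of approaching states. Call a curve \emph{admissible} if it has the form
\[
(x,u)=\big(z(w)-1.5w,\,-w\big),\qquad 1.75\le w\le1.98,
\]
where $z$ is $C^1$, $7.7\le z\le8.95$ and $|z'|\le0.4$. The first of the next two lemmas says that a collision throws part of such a curve out of the interaction range, with velocities on both sides of $u_*$. The second says that the part which turns back yields infinitely many new admissible curves. They are proved in Appendices~\ref{app:collision} and~\ref{app:return}.

\begin{lemma}[Collision]\label{lem:collision}
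Let $(x_j,u_j)$ be the $j$th iterate of an admissible curve, as a function of $w$. There is a closed interval $J$ on which $u_4$ increases from $3.13$ to $3.41$ and the following hold:
\begin{enumerate}
\item[(i)] $u_0,u_1<0<u_3$, so that these four steps contain exactly one bounce;
\item[(ii)] $0.38\le du_4/dw\le38$ and $-2.23\le dx_4/du_4\le1$;
\item[(iii)] $x_0,\dots,x_3<7.78\le x_4\le8.84$, and $x_4\le8.62$ whenever $u_4\ge3.36$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Return]\label{lem:return}
Let $\psi\in C^1[0,0.71]$ satisfy $7.78\le\psi\le8.84$ and $-0.9\le\psi'\le0.4$, with $\psi\le8.62$ on $[0.6,0.71]$. There are disjoint closed intervals $R_k\subset(0,0.71]$, $k\ge0$, such that $T^{k+1}$ maps the states $(\psi(r)-r,-r)$, $r\in R_k$, onto an admissible curve. All velocities on the way are negative. On $R_k$,
\[
2.15\cdot3^k\le dw/dr\le2.53\,\lambda^k,
\]
and $r\lambda^k$ lies between two positive absolute constants. For $k=0$, the hypotheses are needed only on $[0.6,0.71]$, with $7.75$ in place of $7.78$.
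\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm}]
\emph{Launch.} Put $W=\omega\vin$. If $X_2(0)=1/2$, the first iterate is $(7.75-r,-r)$ with $r=g(W)$, and $r$ covers $[0.6,0.71]$ as $W$ runs over $[0.19,0.24]$. We take $\psi\equiv7.75$.

If $X_2(0)=1$, let $W\in[2.13,2.15]$, $s_j=g^j(W)$ and $r=g(s_3)$. These are monotone in $W$, and to three decimals
\[
(s_1,s_2,s_3,r)=
\begin{cases}(2.488,\,1.750,\,2.940,\,0.559),&W=2.13,\\
(2.454,\,1.830,\,2.877,\,0.732),&W=2.15.\end{cases}
\]
Hence $\psi(r)=15.5-s_1-s_2-s_3\in[8.2,8.5]$, the interaction has not yet acted, and the fourth iterate is $(\psi(r)-r,-r)$. The numbers $a_j=-g'(s_j)$ satisfy $a_1\ge1.68$, $a_2\ge0.65$ and $a_3\ge2.67$. Therefore
\[
\psi'=a_3^{-1}\big[1-a_2^{-1}(1-a_1^{-1})\big]\in[-0.21,0.38].
\]
In both cases, Lemma~\ref{lem:return} with $k=0$ gives an interval $I_\emptyset$ that is carried diffeomorphically onto an admissible curve before any bounce.

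\emph{Induction.} Suppose that $I_\bk$ is carried diffeomorphically onto an admissible curve after exactly $n$ bounces. Apply Lemma~\ref{lem:collision}, and let $v_\bk$ be the point of $J$ where $u_4=u_*$. Since $x_4>7.75$, this pair stops after $n+1$ bounces, and the pairs with $3.13<u_4<u_*$ escape after $n+1$ bounces. This proves (a).

For $u_*\le u_4\le3.41$, the next state is $(x_4-r,-r)$ with $r=-g(u_4)$. Here $r$ increases from $0$ to beyond $0.71$, with $2.53\le dr/du_4\le2.76$, and $r\ge0.6$ forces $u_4>3.36$. Thus $\psi(r)=x_4$ meets the hypotheses of Lemma~\ref{lem:return}. Let $I_{\bk k}$ be the interval corresponding to $R_k$. It is carried onto an admissible curve after $6+k$ more impacts and one more bounce. Multiplying the derivative bounds, we find that the new parameter $\tilde w$ satisfies
\begin{equation}
2\le d\tilde w/dw\le266\,\lambda^k .
\label{eq:expansion}
\end{equation}
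This completes the induction. Since $r$ is a $C^1$ function of $\vin$ with nonzero derivative that vanishes at $v_\bk$, the bounds on $r\lambda^k$ give the estimate in (b). A window has only two edges, so the points $v_\bk$ with words of a fixed positive length belong to infinitely many windows.

\emph{Outgoing velocities.} As $\vin$ approaches $v_\bk$ from inside the window, the velocity $g(u_4)$ decreases to $0$. Small velocities grow by a factor between $3$ and $\lambda$ per impact. So, for each large $j$, there is an interval on which $a=g^j(u_4)$ covers $[0.8,0.82]$, and these intervals converge to $v_\bk$. The velocities $g(u_4),\dots,g^{j-1}(u_4)$ sum to between $0.368$ and $0.41$. The next three velocities after $a$ are monotone in $a$, and to three decimals
\[
\big(g(a),g^2(a),g^3(a)\big)=
\begin{cases}(2.207,\,2.352,\,2.060),&a=0.8,\\
(2.248,\,2.273,\,2.224),&a=0.82.\end{cases}
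\]
Restrict to the subinterval on which $g^3(a)$ covers $[2.1,2.2]$. After the step $g^2(a)$ the position is at most $8.84+0.41+0.82+2.249+2.352<15.5$. After the step $g^3(a)$ it is at least $7.78+0.368+0.8+2.206+2.272+2.1>15.5$. Hence $\omega\vout=g^3(a)$. If $X_2(0)=1$, then $\omega\vin\in[2.13,2.15]$, so $\vout-\vin$ changes sign on each such subinterval. This proves (c).

\emph{Bound states.} By Eq.~\eqref{eq:expansion}, the nested intervals in (d) shrink to a point. The orbit of that point bounces once in every round, and from the first admissible curve onward it has $x\le8.84$. Thus $X_2-X_1=x/7.75<1.15$. The dimension statements in (d) and (e) are proved in Appendix~\ref{app:dimension}.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

The model of \cite{ZCR} has multi-bounce windows of every order, and their nesting continues to arbitrarily small scales. The estimate $d\approx0.95$ cannot be the limiting box dimension of the diagram. One window already forces $d\ge1$, and the nested edges raise the bound above $5/4$.

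The analogy with kinks extends to the organization of the windows and to the resonances $\vout=\vin$, but the scaling differs. In the kink model of \cite{GH07}, the $k$th two-bounce resonance lies at a distance of order $k^{-2}$ from the critical velocity. Here the distance is of order $\lambda^{-k}$, where $\lambda=C+CK\omega$ is the factor by which one impact amplifies the speed of a nearly stationary droplet. That factor can be measured with a single walker. Since the proof rests on finitely many strict inequalities, these conclusions persist under small changes of $C$, $CK$, $\nu$ and $\omega$.

We have not determined the exact box dimension, nor shown that the bound states fill an open set of velocities. The question raised in \cite{ZCR}, whether the hydrodynamic models of \cite{ORB,DM} have the same structure, also remains open. Our proof suggests looking there for collisions that leave both droplets almost at rest.

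\appendix
\section{Appendix}

\subsection{Elementary properties of the kicks}
\label{app:basic}

Table~\ref{tab} lists values of the closed-form functions $g$, $g'$, $G$ and $c$. Bounds on intervals follow from these values by the monotonicity and convexity in Lemma~\ref{lem:basic}.

\begin{table}[ht]
\centering\small
\begin{tabular}{lr|lr|lr|lr|lr|lr}
$u$&$g$&$u$&$g$&$u$&$g'$&$x$&$G$&$x$&$G$&$x$&$c$\\\hline
0.03&0.0930&1.8&2.9032&0.23&3.0125&2.49&2.0486&4.655&0.6197&3.68&0.6743\\
0.05&0.1549&1.894&2.8150&0.24&3.0048&2.54&2.0133&4.73&0.5818&4.383&0.5661\\
0.09&0.2786&1.9&2.8085&0.6&2.5222&2.57&1.9921&4.85&0.5235&4.85&0.4734\\
0.19&0.5852&1.911&2.7964&0.71&2.3023&2.77&1.8492&5&0.4548&5&0.4417\\
0.23&0.7063&1.98&2.7127&1.55&$-0.0500$&3&1.6836&5.09&0.4160&5.6&0.3107\\
0.24&0.7364&2.014&2.6668&1.749&$-0.6537$&3.4&1.3984&5.26&0.3473&5.98&0.2273\\
0.28&0.8559&2.086&2.5597&1.8&$-0.8034$&3.45&1.3634&5.325&0.3227&6.325&0.1530\\
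0.6&1.7428&2.13&2.4879&1.98&$-1.3060$&3.54&1.3010&5.592&0.2314&6.7&0.0764\\
0.71&2.0084&2.286&2.1974&2.13&$-1.6848$&3.68&1.2055&5.6&0.2290&7.39&0.0003\\
1.55&3.0108&2.74&1.1068&2.48&$-2.3769$&4.383&0.7666&5.98&0.1268&&\\
1.75&2.9397&3.36&$-0.5862$&2.74&$-2.6795$&4.553&0.6731&6.325&0.0612&&\\
&&3.41&$-0.7145$&3.13&$-2.7567$&4.644&0.6254&6.7&0.0184&&\\
&&&&3.41&$-2.5391$&&&&&&
\end{tabular}
\caption{Function values, rounded to four decimals ($\mu=0.01206205\ldots$).}
\label{tab}
\end{table}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
(i) We have
\begin{align*}
g'&=C+3.1e^{-\mu u^2}(\cos u-2\mu u\sin u),\\
g''&=-3.1e^{-\mu u^2}\big[(1+2\mu-4\mu^2u^2)\sin u+4\mu u\cos u\big].
\end{align*}
The bound on $g'$ follows from $1+4\mu^2u^2\le e^{2\mu u^2}$. On $[0,\pi]$ we have $\sin u\le e^{-(u-\pi/2)^2/2}$, so $g-Cu\le3.1e^{-\mu\pi^2/(4+8\mu)}<3.0113$. For $u\ge\pi$, $|g-Cu|<2.76$.

For $0\le u\le4.7$, the coefficient of $\sin u$ in the bracket lies in $[1,1.03]$. The bracket is therefore nonnegative on $[0,\pi/2]$, and also on $[\pi/2,2.95]$, where $\sin u>0.19>4\mu u$. It is negative on $[3.1,\pi]$, where $\sin u<0.042$ and $4\mu u\cos u<-0.14$, and on $[\pi,4.7]$, where neither term is positive. Next, $g>0$ on $(0,\pi]$ and $g(3.15)<0$. The lower bound on $g$ follows from concavity on $[0,2.95]$, and from $\sin u>0.129$ on $[2.95,3.012]$.

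(ii) Put $R=7.75^2$, $t=x^2$ and $E(t)=4\mu t+t/(R-t)$. Then $G=3.1e^{-E}$ and $c=2xE'G\ge0$, where $E'=4\mu+R/(R-t)^2$. The inequality $G''\ge0$ is equivalent to $2t(E'-E''/E')\ge1$. The arithmetic--geometric mean inequality gives $E'\ge3.4/(R-t)$, so $E''/E'\le0.59R/(R-t)^2$. For $t\ge9$ it follows that
\[
2t(E'-E''/E')\ge18\big(4\mu+0.41R/(R-9)^2\big)>1.
\]
Thus $c$ is nonincreasing for $x\ge3$. On $[0,3]$ we have $E'\le0.07129$ and $E\ge0.06489x^2$, so $c\le0.442\,xe^{-0.06489x^2}<0.745$. On $[2.49,3]$ we have $E'\ge0.068$, and the log-concave function $xG(x)$ exceeds $5$ at both ends, so $c\ge0.68$. On $[3,3.68]$, $c\ge c(3.68)>0.67$.
\end{proof}

\subsection{The collision}
\label{app:collision}

We prove Lemma~\ref{lem:collision}. Write $c_j=c(x_j)$ and
\[
w_1=-u_1=g(w)-G(x_0),\qquad p=x_1=H(x_0)-g(w),\qquad b=u_2=G(p)-g(w_1).
\]

\emph{Step 1: ranges.} We have $4.73\le x_0\le6.325$, and so $2.13\le w_1\le2.88$ and $g'(w_1)\le-1.68$. The function $p=H(z-1.5w)-g(w)$ is increasing in $z$ and convex in $w$. At $z=8.95$, its values at $w=1.75$ and $w=1.98$ are both below $3.45$. At $z=7.7$ and $w=1.8$, its value exceeds $2.551$ and its slope in $w$ is $-1.5(1-c(5))-g'(1.8)\in(-0.035,0)$. Hence $2.54\le p\le3.45$.

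\emph{Step 2: the ends of the curve.} Regard $b$ as a function $B(x_0,w)$. Direct evaluation gives, to three decimals,
\[
B(5.075,1.75)=0.322,\qquad B(5.6,1.75)=0.579,\qquad B(5.98,1.98)=-0.106 .
\]
Also $\partial B/\partial x_0=|g'(w_1)|c_0-c_1(1-c_0)$. For $x_0\le5.6$ this is at least $1.68\cdot0.31-0.745\cdot0.69>0$. For $x_0\ge5.6$ we have $w_1\ge2.48$ and $|g'(w_1)|\ge2.37$. The derivative is then at least $-0.28$ when $w=1.75$, where $c_0\ge0.152$, and at least $-0.04$ when $w=1.98$, where $c_0\ge0.227$. Since $x_0\in[5.075,6.325]$ at the first end and $x_0\le5.98$ at the second,
\[
b|_{w=1.75}\ge\min\{0.32,\;0.57-0.28\cdot0.725\}>0.23,\qquad
b|_{w=1.98}\le-0.1+0.04\cdot0.38<-0.05 .
\]

\emph{Step 3: monotonicity.} Primes on the iterates now denote $d/dw$ along the curve. Put
\[
\rho=-x_0'\in[1.1,1.9],\quad m=-w_1'=|g'(w)|+c_0\rho,\quad q=p'=m-\rho,\quad \beta=-b'=|g'(w_1)|m+c_1q .
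\]
From $|g'(w)|\ge0.65$ and $c_0\ge0.152$ we get $m\ge0.81$ and $q\ge-0.97$. Together with $q<m$, this gives
\[
\beta\ge1.68\cdot0.81-0.745\cdot0.97>0.63,\qquad \beta-q\ge0.68m>0.55 .
\]
So $b$ decreases through $[-0.05,0.23]$, and we restrict attention to that part of the curve. There $g'(b)\ge3.01$, and
\[
u_3=g(b)+G(p+b),\qquad x_3=H(p+b)+g(b),\qquad u_4=g(u_3)+G(x_3).
\]
Differentiating, we obtain
\begin{equation}
\gamma:=-u_3'=g'(b)\beta-c_2(\beta-q),\qquad \xi:=-x_3'=\gamma+\beta-q,\qquad u_4'=-g'(u_3)\gamma+c_3\xi .
\label{eq:derivs}
\end{equation}
In particular, $\gamma\ge2.26\cdot0.63-0.745\cdot0.97>0.7$ and $\xi>1.25$.

\emph{Step 4: the interval $J$.} As functions of $(p,b)$, both $u_3$ and $x_3$ increase with $b$, while $u_3$ decreases and $x_3$ increases with $p$. Evaluating at $p=2.54$ and $p=3.45$ gives the following bounds.
\begin{center}
\begin{tabular}{c|ccccc}
$b$&$-0.05$&$0$&$0.03$&$0.09$&$0.23$\\\hline
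$u_3$&$\le1.894$&$\le2.014$&$\le2.086$&$\ge1.579$&$[1.911,2.556]$\\
$x_3$&$[4.383,4.644]$&$\ge4.553$&$\ge4.655$&&$[5.325,5.592]$
\end{tabular}
\end{center}
At $b=0.23$ we have $u_4\le g(1.911)+G(5.325)<3.13$. From there, increase $w$ until $b=-0.05$ or $u_3=1.55$, whichever comes first. In the first case, $u_4\ge g(1.894)+G(4.644)>3.41$. In the second case $b<0.09$, so $x_3=p+b+u_3\le5.09$ and $u_4\ge g(1.55)+G(5.09)>3.41$.

Along the way, $g'(u_3)<0$ and $0.31\le c_3\le0.57$. By Eq.~\eqref{eq:derivs}, $u_4'\ge0.31\xi>0.38$. Hence $dx_4/du_4=1-\xi/u_4'\in[-2.23,1]$. Let $J$ be the subinterval where $3.13\le u_4\le3.41$. Statement (i) holds on it.

\emph{Step 5: the exit position.} The bounds on $x_0,\dots,x_3$ in (iii) are already established. On $J$ we have $x_4=x_3+u_4=H(x_3)+g(u_3)$, so
\[
x_4\ge\begin{cases}4.655+3.13,&b\ge0.03,\\ H(4.553)+g(2.086),&0\le b\le0.03,\\ H(4.383)+g(2.014),&b\le0.\end{cases}
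\]
All three numbers exceed $7.78$. Also $x_4\le H(5.592)+3.012<8.84$. If $u_4\ge3.36$, then $G(x_3)\ge3.36-3.012>G(5.26)$, and so $x_4\le H(5.26)+3.012<8.62$.

\emph{Step 6: the upper bound on $u_4'$.} We first narrow three ranges on $J$.
\begin{itemize}
\item If $x_0<4.85$, then $w>1.9$ and $w_1<g(1.9)-G(4.85)<2.286$. This gives $b<G(2.54)-g(2.286)<-0.05$, a contradiction. Hence $c_0\le0.474$.
\item Since $g(w_1)=G(p)-b\ge G(3.45)-0.23>g(2.74)$, we have $|g'(w_1)|\le2.68$.
\item If $b\le0.03$, then $u_3\le2.086$. Otherwise $g(u_3)\ge3.13-G(4.655)>g(2.13)$. In both cases $|g'(u_3)|\le1.69$.
\end{itemize}
Moreover, $x_2=p+b\in[2.49,3.68]$, so $c_2\ge0.67$ and $\gamma\le2.44\beta+0.67q$. With $q_+=\max(q,0)$, Eq.~\eqref{eq:derivs} gives
\[
u_4'\le2.26\gamma+0.57(\beta-q)\le6.09\beta+0.95q_+\le16.33m+5.49q_+ .
\]
Finally, $|g'(w)|\le1.31$, so $m\le1.31+0.474\rho$ and $q_+\le1.31-0.526\rho$. Thus $u_4'\le28.6+4.86\rho<38$. \qed

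\subsection{The return}
\label{app:return}

We prove Lemma~\ref{lem:return}. Let $y_0=\psi(r)$, $r_0=r$, and
\[
y_{j+1}=y_j-r_j,\qquad r_{j+1}=g(r_j)-G(y_{j+1}).
\]
The successive states are then $(y_{j+1},-r_j)$. Primes on the iterates now denote $d/dr$. We claim that for each $k$ there is an interval $[0,t_k]$ on which $r_k$ increases from $0$ to $0.71$ and
\begin{equation}
r_{j+1}\ge3r_j,\qquad 3r_j'\le r_{j+1}'\le\lambda r_j'\qquad(j<k).
\label{eq:growth}
\end{equation}
For $k=0$, take $t_0=0.71$. Suppose that the claim holds for $k$. Summing geometric series, and using $r_k'\ge3^k$ and $-0.9\le\psi'\le0.4$, we get
\begin{equation}
y_0-y_{k+1}\le1.5r_k,\qquad D:=-y_{k+1}'=\sum_{j\le k}r_j'-\psi'\in[0.6r_k',\,1.9r_k'].
\label{eq:D}
\end{equation}
Also $r_{k+1}'=g'(r_k)r_k'-c(y_{k+1})D$. Where $r_k\le0.24$, we have $g'(r_k)\ge3.004$ and $y_{k+1}>7.39$. There $c(y_{k+1})\le0.001$ and, since $G(y_0)=0$, also $G(y_{k+1})\le0.0015r_k$. So Eq.~\eqref{eq:growth} holds for $j=k$, and $r_{k+1}$ reaches $0.71$ before $r_k$ reaches $0.24$. This proves the claim.

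Now consider the part of $[0,t_k]$ where $0.6\le r_k\le0.71$. These parts are disjoint for different $k$, because $r_k<0.24$ on $[0,t_{k+1}]$. On such a part $y_{k+1}>6.7$, so $G(y_{k+1})\le0.019$ and $c(y_{k+1})\le0.077$. Also $2.30\le g'(r_k)\le2.53$. Hence $w=r_{k+1}$ satisfies
\[
2.15r_k'\le w'\le2.53r_k',
\]
and it runs from below $1.75$ to above $1.98$. Let $R_k$ be the interval where $1.75\le w\le1.98$. Equation~\eqref{eq:growth} gives the stated bounds on $dw/dr$.

The state after $k+1$ steps is $(y_{k+1}-w,-w)$, so $z=y_{k+1}+w/2$. By Eq.~\eqref{eq:D},
\[
\frac{dz}{dw}=\frac12-\frac{D}{w'}\in\Big[\frac12-\frac{1.9}{2.15},\;\frac12-\frac{0.6}{2.53}\Big]\subset[-0.4,0.4].
\]
By concavity, $2.828r_k\le g(r_k)\le2.905r_k$. For $k\ge1$ we have $r_{k-1}\ge r_k/\lambda\ge0.32r_k$, and therefore
\[
7.7<7.78-1.5r_k+\tfrac12(2.828r_k-0.019)\le z\le8.84-1.32r_k+\tfrac12\cdot2.905r_k<8.95 .
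\]
For $k=0$, the function $g(r)/2-r$ is increasing on $[0.6,0.71]$, and
\[
7.7<7.75-0.71+0.875\le z\le8.62+\tfrac12g(0.71)-0.71<8.95 .
\]
So the curve is admissible. The case $k=0$ used only the weaker hypotheses.

It remains to bound $r\lambda^k$ on $R_k$. If $r_j\le0.02$, then $y_{j+1}\ge7.75$ and $r_{j+1}/r_j=g(r_j)/r_j=\lambda-O(r_j^2)$. At most three indices $j<k$ have $r_j>0.02$, and for these the ratio lies in $[3,\lambda]$. Since $r_j\le0.71\cdot3^{j-k}$, the product $r_k/(r\lambda^k)$ lies between positive absolute constants. As $0.6\le r_k\le0.71$, so does $r\lambda^k$. \qed

\subsection{Bounding the fractal dimension}
\label{app:dimension}

Put $\ell_k=(266\lambda^k)^{-1}$. Since $266^{-1/4}>0.2476$ and $1-\lambda^{-1/4}<0.2464$, we have $\sum_{k\ge0}\ell_k^{1/4}>1$. So there are an integer $L\ge1$ and a number $\delta>1/4$ with
\[
\sum_{k=0}^L\ell_k^{\delta}=1 .
\]
Use only the letters $0,\dots,L$, and put $\ell_\bk=\ell_{k_1}\cdots\ell_{k_n}$. The interval $I_\bk$ is mapped onto $1.75\le w\le1.98$, so Eq.~\eqref{eq:expansion} gives $|I_\bk|\ge\kappa\ell_\bk$ for a constant $\kappa>0$.

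For small $\varepsilon$, let $S_\varepsilon$ be the set of words $\bk$ with $\ell_\bk\le\varepsilon$ such that no proper prefix has this property. Then $\sum_{\bk\in S_\varepsilon}\ell_\bk^\delta=1$, so $S_\varepsilon$ has at least $\varepsilon^{-\delta}$ elements. The intervals $I_\bk$, $\bk\in S_\varepsilon$, are disjoint and have length at least $\kappa\ell_L\varepsilon$. Hence any interval of length $\varepsilon$ meets at most $M=2+1/(\kappa\ell_L)$ of them.

The infinite sequences in these letters determine a Cantor set of bound states. It carries a probability measure that gives $I_\bk$ the mass $\ell_\bk^\delta$, and every interval of length $\varepsilon$ has mass at most $M\varepsilon^\delta$. Any cover by small intervals $U_i$ therefore has $\sum|U_i|^\delta\ge1/M$. So the Hausdorff dimension is at least $\delta$, which completes (d).

Next, divide the $\vin$ axis into columns of width $\varepsilon$. By (c), each $I_\bk$ with $\bk\in S_\varepsilon$ contains a subinterval that lies in a single column and on which $\vout$ covers an interval of length $0.1/\omega$. At least $\varepsilon^{-\delta}/M$ distinct columns arise in this way. A square of side $\varepsilon$ meets at most three columns, so
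\[
N(\varepsilon)\ge\frac{\varepsilon^{-\delta}}{3M}\cdot\frac{0.1}{\omega\varepsilon}.
\]
The lower Minkowski--Bouligand dimension is thus at least $1+\delta>5/4$.

Finally, the diagram is contained in the countably many graphs of the smooth functions $\vin\mapsto V_2(n)$, and its projection to the $\vin$ axis contains an interval. Its Hausdorff dimension is therefore $1$, which completes (e). \qed

\end{document}
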